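# A short proof that random walk loop-soup clusters converge to CLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupu proved that, for every intensity $\alpha\in(0,1/2]$, the outer boundaries of the outermost clusters of the random walk and cable-graph loop soups in the half-plane converge to a conformal loop ensemble. We give a shorter proof. It rests on one lattice estimate, uniform in the mesh: loops of diameter less than $\delta$ bridge a macroscopic gap with probability $O(1/\log(1/\delta))$. The estimate follows from the two-point function of the cable-graph soup and two elementary bounds on effective conductance. The proof treats all intensities at once and needs no boundary excursions and no SLE computation.

## 1. Introduction

### The theorem

Fix $\alpha\in(0,1/2]$. We consider three Poisson processes of loops of intensity $\alpha$ in the upper half-plane $\mathbb H$, normalised as in [LT, Lu19]:

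- the Brownian loop soup $\mathcal L$;
- the random walk loop soup $\mathcal L_n$ on $n^{-1}\mathbb Z^2\cap\mathbb H$, with loops drawn along the edges;
- the loop soup $\widetilde{\mathcal L}_n$ of Brownian motion on the cable (or metric) graph of this lattice, killed on $\mathbb R$.

The loops of $\mathcal L_n$ are the traces on the vertices of those loops of $\widetilde{\mathcal L}_n$ that visit at least two vertices. One-point random walk loops play no role. All distances are measured in the supremum norm.

A *chain* is a finite sequence of loops, each meeting the next. A *cluster* is the union of a maximal family of loops joined by chains. Every cluster of $\mathcal L_n$ lies in a cluster of $\widetilde{\mathcal L}_n$.

For a bounded set $X$, let $\operatorname{Ext}X$ be the unbounded component of $\mathbb C\setminus\overline X$, and let $\operatorname{Fill}X=\mathbb C\setminus\operatorname{Ext}X$ be its *filling*. As part of the standard setting [SW, Lu16], the clusters of each soup are almost surely bounded, and their fillings are nested or disjoint. The maximal fillings are called *outermost*.

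Let $\mathcal F$ be the family of outermost fillings of $\mathcal L$, and let $F(z)$ be the one containing $z$. By [SW], their boundaries form a $\mathrm{CLE}_\kappa$, where $\kappa\in(8/3,4]$ and
$$2\alpha=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}.$$
For either lattice soup, let $F_n(z)$ be the outermost filling containing $z$, if there is one.

Write $d_H$ for the Hausdorff distance. For two finite families of compact sets, $d_H^*$ is the minimum, over bijections between them, of the largest $d_H$-distance between matched sets. It is $+\infty$ if the cardinalities differ.

**Theorem** (Lupu [Lu19, Theorem 1.1]). *Let $\alpha\in(0,1/2]$ and $z_1,\dots,z_j\in\mathbb H$. For both $\mathcal L_n$ and $\widetilde{\mathcal L}_n$, the sets $F_n(z_i)$ exist with probability tending to one, and*
$$\{\partial F_n(z_1),\dots,\partial F_n(z_j)\}\longrightarrow\{\partial F(z_1),\dots,\partial F(z_j)\}$$
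*in law for $d_H^*$.*

### Previous work

Lawler and Trujillo Ferreras [LT] proved that individual macroscopic loops converge; see [Q, P] for recent extensions. Van de Brug, Camia and Lis [BCL] proved convergence of cluster boundaries in bounded domains after deleting all loops with fewer than about $n^\theta$ steps, for $16/9<\theta<2$. The remaining difficulty is to show that the deleted loops neither merge macroscopic clusters nor form new ones.

Lupu [Lu19] resolved this in four steps.

1. At $\alpha=1/2$ he adds two Poisson processes of boundary excursions and computes exactly the probability that they are connected on the cable graph.
2. He computes the same probability in the continuum. This uses the identification of a cluster boundary with $\mathrm{SLE}_4$ [WW], conformal restriction, Itô calculus and a differential equation.
3. He shows that a scaling limit larger than $\mathrm{CLE}_4$ would contradict the agreement of the two answers.
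4. A second argument by contradiction transfers the result to $\alpha<1/2$.

The extensions in [ALS] build on this theorem. I know of no other proof of it.

### What is new

We replace all four steps by a direct estimate, Proposition 3. The idea is as follows.

Explore from two sets using only the loops of diameter at least $\delta$, and suppose that the two explored sets stay far apart. If the full soup connects them, then a cluster of the *unexplored* soup comes within $O(\delta)$ of both. In the plane, such a cluster has effective conductance at least of order $\log(1/\delta)$ to each explored set. The two-point function shows that this is unlikely.

The estimate is quantitative and uniform in $n$ and $\alpha$, and it does not refer to the continuum. We use no lemma of [Lu19]. The results we quote, listed in Section 2, also underlie that paper. From [BCL] we need only two approximation properties of Brownian loops, which give the lower bound on lattice clusters. We do not need its main theorem.

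Some ingredients have precedents. Gluing two sets into two vertices is used in [Lu19] for boundary intervals. Measuring cable clusters by conductance or capacity is familiar from [LW, DPR]. Exploring a cluster and applying the restriction property in its complement is a standard technique from [SW]; the way it is used here was suggested by an argument of Cai and Gao [CG].

## 2. Quoted results

### Loop soups on networks

Consider the cable graph of a connected, locally finite electrical network, with killing rates at the vertices that are not all zero. Let $G_Z$ be the Green function of the associated jump process, killed also on a vertex set $Z$, and put $G=G_\emptyset$. We write $\leftrightarrow$ for connection by a chain of cable loops.

**(N1) Restriction.** The loops avoiding a given closed set form the soup of the process killed on that set. They are independent of the other loops.

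**(N2) Loop masses** ([LJ, Chapter 4], [LL, Section 9.3]). Let $\{x\}$, $S$ and $Z$ be disjoint vertex sets. The loop measure of the loops that visit both $x$ and $S$ but avoid $Z$ is
$$\log\frac{G_Z(x,x)}{G_{Z\cup S}(x,x)}.$$

**(N3) Two-point function** ([Lu16, Propositions 2.1 and 5.2]). At intensity $1/2$,
$$\mathbb P(x\leftrightarrow y)=\frac2\pi\arcsin\frac{G(x,y)}{\sqrt{G(x,x)G(y,y)}}\le\frac{G(x,y)}{\sqrt{G(x,x)G(y,y)}}.$$
Indeed, the clusters are the sign clusters of a Gaussian free field $\phi$ and carry independent fair signs. The left side therefore equals $\mathbb E[\operatorname{sgn}\phi_x\operatorname{sgn}\phi_y]$.

### The Brownian loop soup

Let $d_\infty$ be the uniform distance between two loops, after rescaling both time intervals to $[0,1]$, plus the difference of their durations. A step of a loop of $\mathcal L_n$ takes time $1/(2n^2)$.

**(B1) Outermost fillings** ([SW, Theorem 1.5 and Sections 2 and 9], mapped from the disc to $\mathbb H$). Almost surely:

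- the elements of $\mathcal F$ are pairwise disjoint closed Jordan domains in $\mathbb H$;
- every loop of $\mathcal L$ lies in one of them;
- for each $\varepsilon>0$, a bounded set meets only finitely many of them of diameter at least $\varepsilon$.

Each fixed $z\in\mathbb H$ is almost surely in the interior of $F(z)$.

**(B2) Finite approximation** ([BCL, Theorems 3.5 and 4.1, and Section 5]). Almost surely:

- every cluster $C$ of $\mathcal L$ contains finite unions of loops $C^k$ with $d_H(\operatorname{Ext}C^k,\operatorname{Ext}C)\to0$;
- if finitely many loops of $\mathcal L$ are approximated in $d_\infty$, then the exterior of the union of the approximating loops converges in $d_H$ to the exterior of the union of the original loops.

These facts are stated in [BCL] for bounded domains. They apply here because a bounded cluster of $\mathcal L$ is also a cluster of the soup restricted to $(-l,l)\times(0,l)$, for every large integer $l$.

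**(B3) Convergence of single loops** ([LT, Theorem 1.1]). The soups can be coupled so that almost surely:

- (a) every loop of $\mathcal L$ is a $d_\infty$-limit of loops $\gamma_n\in\mathcal L_n$;
- (b) for all $\delta,\eta>0$ and every bounded set $B$, if $n$ is large, each loop of $\mathcal L_n$ of diameter at least $\delta$ that meets $B$ is at $d_\infty$-distance less than $\eta$ from a loop of $\mathcal L$.

The appendix gives the routine passage from the whole-plane statement of [LT] to this one. We use this coupling throughout, with $\widetilde{\mathcal L}_n$ sampled given $\mathcal L_n$, and we prove the theorem with convergence in probability.

## 3. Small loops do not bridge macroscopic gaps

In this section we use the whole lattice $n^{-1}\mathbb Z^2$, with unit conductances. The effective conductance between disjoint, finite, nonempty vertex sets is
$$\operatorname{Cond}(V,W)=\inf\Big\{\sum_{\text{edges }xy}(f(x)-f(y))^2:\ f|_V=1,\ f|_W=0\Big\}.$$
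It is increasing in each set. Since the lattice is recurrent, it is also the rate at which the walk, with $V$ glued to one vertex, starts excursions from that vertex that reach $W$.

**Lemma 1.** *Let $V_1,V_2$ be disjoint, finite, nonempty vertex sets, and let $t>0$. Consider the cable soup of intensity $1/2$ in the complement of $V_1\cup V_2$. Let $E$ be the event that some cluster contains a finite vertex set $S$ with $\operatorname{Cond}(V_1,S)\ge t$ and $\operatorname{Cond}(V_2,S)\ge t$. Then*
$$\mathbb P(E)\le \frac{16\operatorname{Cond}(V_1,V_2)}{t}.$$

*Proof.* Put $c=\operatorname{Cond}(V_1,V_2)$ and $\lambda=t/4$. We may assume $\lambda>c$, since otherwise the bound is trivial.

Glue each $V_i$ into a single vertex $v_i$, and give $v_i$ the killing rate $\lambda-c$. (Any multiple edges or self-edges can be subdivided without changing the cable graph.) Take the soup of intensity $1/2$ on this network. By (N1), its loops avoiding $v_1$ and $v_2$ form the soup in the statement.

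By recurrence, the walk watched only on $\{v_1,v_2\}$ jumps between these vertices at rate $c$ and is killed at rate $\lambda-c$. Hence
$$\big(G(v_i,v_k)\big)_{i,k}=\begin{pmatrix}\lambda&-c\\-c&\lambda\end{pmatrix}^{-1},$$
and (N3) gives
$$\mathbb P(v_1\leftrightarrow v_2)\le c/\lambda. \tag{1}$$

Now condition on the loops avoiding $v_1$ and $v_2$. On $E$, fix the first suitable $S$ in some enumeration. We have
$$\frac1{G_{\{v_2\}}(v_1,v_1)}=\lambda,\qquad \frac1{G_{\{v_2\}\cup S}(v_1,v_1)}=\lambda-c+\operatorname{Cond}(V_1,V_2\cup S)\ge t=4\lambda .$$
By (N2), the loops that visit $v_1$ and $S$ but not $v_2$ have mass at least $\log 4$. The soup contains such a loop with conditional probability at least $1-e^{-\frac12\log4}=1/2$.

The same holds with the indices exchanged. The two events concern disjoint sets of loops, so they are conditionally independent. When both occur, $v_1\leftrightarrow v_2$. Thus $\mathbb P(E)/4\le c/\lambda$ by (1), which is the claim. ∎

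**Lemma 2.** *Let $1/n\le\delta<r/8$ and $r\le R$. Let $V,W$ be disjoint, finite, nonempty vertex sets.*

*(a) If $V\subset[-R,R]^2$ and $\operatorname{dist}(V,W)\ge r$, then $\operatorname{Cond}(V,W)\le100R^2/r^2$.*

*(b) Suppose that $V$ and $W$ are each connected. Suppose also that, for some vertex $x$, each contains a point within $3\delta$ of $x$ and a point at distance at least $r/2$ from $x$. Then $\operatorname{Cond}(V,W)\ge\frac12\log\frac r{8\delta}$.*

*Proof.* (a) Take $f=(1-\operatorname{dist}(\cdot,V)/r)_+$. It varies on at most $4(4Rn+1)^2\le100R^2n^2$ edges, and by at most $1/(rn)$ on each.

(b) For each integer $k\in[3\delta n,rn/2]$, the vertices at distance $k/n$ from $x$ form a cycle of $8k$ edges that meets both sets. An admissible $f$ has total variation at least $2$ around this cycle. By Cauchy–Schwarz, its energy there is at least $4/(8k)$. The cycles are disjoint, so
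$$\operatorname{Cond}(V,W)\ge\sum_{3\delta n\le k\le rn/2}\frac1{2k}\ge\frac12\log\frac{rn/2}{3\delta n+1}\ge\frac12\log\frac r{8\delta}.\qquad∎$$

Call a loop of $\widetilde{\mathcal L}_n$ *large* if the set of vertices it visits has diameter at least $\delta$. For a vertex set $A$, define $K_\delta(A)$ by exploration: start from $A$, and repeatedly add all vertices of every large loop that visits the current set.

**Proposition 3.** *Let $\alpha\le1/2$, $1/n\le\delta<r/8$ and $r\le R$. Let $A_1,A_2\subset n^{-1}\mathbb Z^2$ be finite connected sets of diameter at least $r$, and put $K_i=K_\delta(A_i)$. Then, for the soup $\widetilde{\mathcal L}_n$,*
$$\mathbb P\Big(A_1\leftrightarrow A_2,\ \ \operatorname{dist}(K_1,K_2)\ge r,\ \ K_1\cup K_2\subset[-R,R]^2\Big)\le\frac{3200\,R^2/r^2}{\log\big(r/(8\delta)\big)}.$$

The sets $A_i$ need not lie in $\mathbb H$, so the estimate also covers connections along the boundary.

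*Proof.* Condition on $(K_1,K_2)=(V_1,V_2)$, where $V_1,V_2\subset[-R,R]^2$ are at distance at least $r$. Each $V_i$ is connected and has diameter at least $r$.

The conditioning event depends only on the loops that visit $V_1\cup V_2$. By (N1), the remaining loops still form a soup of intensity $\alpha$ in the cable half-plane minus $V_1\cup V_2$. By adding independent loops, we may regard them as a subset of the soup in Lemma 1.

*Every loop that visits $V_i$ stays within distance $2\delta$ of $V_i$.* Indeed, if the loop is large, all its vertices belong to $V_i$. If it is not, all its vertices are within $\delta$ of $V_i$. In both cases each point of the loop is within $1/n\le\delta$ of one of its vertices.

Suppose that $A_1\leftrightarrow A_2$, and take a shortest chain $\gamma_0,\dots,\gamma_m$ from $V_1$ to $V_2$. By the preceding paragraph, $m\ge2$, and the connected set $\gamma_1\cup\dots\cup\gamma_{m-1}$ comes within $2\delta$ of both $V_1$ and $V_2$. By minimality, its loops avoid $V_1\cup V_2$. Its vertex set $S$ is therefore finite and connected, lies in one cluster of the remaining soup, and comes within $3\delta$ of both $V_1$ and $V_2$.

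For each $i$, choose $x\in V_i$ within $3\delta$ of $S$. The set $V_i$ reaches distance $r/2$ from $x$, and $S$ reaches distance $r-3\delta\ge r/2$ from $x$. Lemma 2(b) gives
$$\operatorname{Cond}(V_i,S)\ge t:=\tfrac12\log\frac r{8\delta},\qquad i=1,2.$$
By Lemmas 1 and 2(a), this has conditional probability at most $1600R^2/(r^2t)$. Averaging over $(V_1,V_2)$ finishes the proof. ∎

## 4. No new connections in the limit

For closed squares $A_1,A_2\subset\mathbb C$ with sides parallel to the axes, write $A_1\leftrightarrow_n A_2$ if some cluster of $\widetilde{\mathcal L}_n$ contains a vertex of each.

**Proposition 4.** *Let $A_1,A_2$ be disjoint closed squares. Let $N$ be the event that no element of $\mathcal F$ meets both. Then $\mathbb P(N\cap\{A_1\leftrightarrow_nA_2\})\to0$.*

*Proof.* Let $A_i^*$ be the union of $A_i$ and the elements of $\mathcal F$ that meet it. By (B1), $A_i^*$ is compact, and every element of $\mathcal F$ is either contained in $A_i^*$ or disjoint from it. On $N$, the sets $A_1^*$ and $A_2^*$ are disjoint. It is therefore enough to prove the statement with $N$ replaced by
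$$N_{r,R}=\{\operatorname{dist}(A_1^*,A_2^*)>r,\ \ A_1^*\cup A_2^*\subset(-R,R)^2\},$$
where $r$ is less than the side lengths of the squares and $R\ge r$.

Fix $\delta<r/8$ and put $K_i=K_\delta(A_i\cap n^{-1}\mathbb Z^2)$. We claim that almost surely, for every $\eta>0$, the set $K_i$ lies in the open $\eta$-neighbourhood $U$ of $A_i^*$ for all large $n$.

By (B1), we may take $\eta<\delta/4$ so small that every element of $\mathcal F$ of diameter at least $\delta/2$ that comes within $2\eta$ of $A_i^*$ is contained in $A_i^*$. Let $n$ be large, and let $\gamma\in\mathcal L_n$ have diameter at least $\delta$ and meet $U$. By (B3b), $\gamma$ is at distance less than $\eta$ from a loop $\gamma'\in\mathcal L$. This loop has diameter at least $\delta/2$ and comes within $2\eta$ of $A_i^*$. The same is true of the element of $\mathcal F$ containing it. Hence $\gamma'\subset A_i^*$ and $\gamma\subset U$. The exploration defining $K_i$ therefore never leaves $U$, which proves the claim.

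It follows that on $N_{r,R}$, almost surely for large $n$, we have $\operatorname{dist}(K_1,K_2)\ge r$ and $K_1\cup K_2\subset[-R,R]^2$. Proposition 3 gives
$$\limsup_{n\to\infty}\mathbb P\big(N_{r,R}\cap\{A_1\leftrightarrow_nA_2\}\big)\le\frac{3200\,R^2/r^2}{\log\big(r/(8\delta)\big)}.$$
The left side does not depend on $\delta$. Let $\delta\to0$. ∎

## 5. Proof of the theorem

It suffices to show that every subsequence has a further subsequence along which the convergence is almost sure. By Proposition 4 and Borel–Cantelli, we can choose the further subsequence so that the following holds almost surely: whenever no element of $\mathcal F$ meets both of two disjoint rational squares, these squares are not connected by $\widetilde{\mathcal L}_n$ for large $n$.

Fix such an outcome, for which (B1)–(B3) also hold. The rest of the proof is deterministic. It applies to either lattice soup, whose clusters we call *lattice clusters*.

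**Upper bound (U).** *Let $x_n,y_n$ lie in the closure of the same lattice cluster. If $x_n\to x$ and $y_n\to y\ne x$ along a subsequence, then $x$ and $y$ lie in the same element of $\mathcal F$.*

Otherwise, by (B1), there are disjoint rational squares with $x$ and $y$ in their respective interiors such that no element of $\mathcal F$ meets both. The cluster has vertices within $1/n$ of $x_n$ and of $y_n$. It thus connects the two squares for infinitely many $n$, a contradiction.

**Lower bound (L).** *Let $F\in\mathcal F$, and let $J$ be a compact subset of its interior. For large $n$, $J$ lies in the filling of a lattice cluster.*

Since $F$ is a Jordan domain, we may enlarge $J$ and assume that it is connected. It is at positive distance from $\mathbb C\setminus F$. By (B2), it is at positive distance from the exterior of some finite union of loops of $\mathcal L$. By (B3a) and (B2), for large $n$ it lies in the filling of a finite union of loops of $\mathcal L_n$.

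That filling is the disjoint union of the maximal fillings of the connected components of the union, so $J$ lies in one of these. The corresponding component is contained in a cluster of $\mathcal L_n$, and hence in one of $\widetilde{\mathcal L}_n$. This proves (L).

Now fix $z\in\{z_1,\dots,z_j\}$ and put $F=F(z)$. Let $D$ be a closed ball with centre $z$ and radius $\rho>0$ in the interior of $F$.

**Claim.** *Let $C_n$ be lattice clusters with $D\subset\operatorname{Fill}C_n$, along any subsequence. Then $\sup_{x\in C_n}\operatorname{dist}(x,F)\to0$, and each $w\notin F$ lies outside $\operatorname{Fill}C_n$ for large $n$.*

It is enough to prove this along a further subsequence. The connected set $\overline{C_n}$ meets the vertical segment from $z$ to $\mathbb R$, say at $x_n$. Its diameter is at least $2\rho$, so it also contains a point at distance exactly $\rho$ from $x_n$. Pass to a subsequence along which both points converge. By (U), $x=\lim x_n$ lies in some $F'\in\mathcal F$.

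Suppose that $C_n$ leaves the $\varepsilon$-neighbourhood of $F'$ for infinitely many $n$. By connectedness, $\overline{C_n}$ then contains points at distance exactly $\varepsilon$ from $F'$. These have a limit point $y\notin F'$. This contradicts (U), because $F'$ is the only element of $\mathcal F$ containing $x$. Hence $\sup_{u\in C_n}\operatorname{dist}(u,F')\to0$.

Any $w\notin F'$ is joined to infinity by a path at positive distance from $F'$, so $w\notin\operatorname{Fill}C_n$ for large $n$. Since $z\in\operatorname{Fill}C_n$, we get $z\in F'$, that is, $F'=F$. This proves the Claim.

**Existence of $F_n(z)$.** For large $n$, consider the lattice clusters whose fillings contain $D$. By (L) there is at least one. By the Claim they all lie within distance $1$ of $F$. Each contains a vertex, so there are finitely many. Their fillings are nested, and the largest is outermost. Thus $F_n:=F_n(z)$ exists, and the Claim applies to its cluster. Applying (L) to $J\cup D$ shows that
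$$\text{every compact }J\subset\operatorname{int}F\text{ lies in }F_n\text{ for large }n. \tag{2}$$

**Convergence of the boundary.** Fix $\varepsilon>0$. For large $n$, the Claim places $\partial F_n$ within $\varepsilon$ of $F$. By (2), all points of $F$ at distance at least $\varepsilon$ from $\partial F$ are interior to $F_n$. So $\partial F_n$ lies within $\varepsilon$ of $\partial F$.

Conversely, cover $\partial F$ by finitely many open balls of radius $\varepsilon$ centred on $\partial F$. Each contains an interior point of $F$ and a point outside $F$. For large $n$, the first point belongs to $F_n$ by (2), and the second does not, by the Claim. So each ball meets $\partial F_n$. Therefore $d_H(\partial F_n,\partial F)\to0$.

**Several points.** If $F(z_i)=F(z_k)$, then (2) gives $z_k\in F_n(z_i)$ for large $n$, and so $F_n(z_i)=F_n(z_k)$. If $F(z_i)\ne F(z_k)$, the two lattice boundaries have different limits, so they are eventually different. Hence, for large $n$, the map $\partial F(z_i)\mapsto\partial F_n(z_i)$ is a well-defined bijection between the two families. Their $d_H^*$-distance tends to zero. ∎

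## Appendix: the half-plane form of the coupling

Apply [LT, Theorem 1.1] with exponent $\theta=1.9$ and radius $n^{1.1}$. It couples the whole-plane soups so that the following holds outside an event of probability $O(n^{-1.5})$. The random walk loops with duration greater than $n^{-0.1}$ and root in the disc of radius $n^{1.1}$ are in bijection with the Brownian loops satisfying the same conditions, up to lattice rounding. Matched loops are at $d_\infty$-distance $O(n^{-1}\log n)$.

By sampling each lattice soup conditionally on the Brownian one, we may use the same Brownian soup for all $n$. By Borel–Cantelli, the matching then exists almost surely for all large $n$. Restrict all soups to $\mathbb H$. Property (B3a) follows, since each loop of $\mathcal L$ is at positive distance from $\mathbb R$.

For (B3b), take $B=[-R,R]^2$, and let constants depend on $R$ and $\delta$. We use three elementary facts about loops in $\mathbb Z^2$.

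- The loops with $2k$ steps and a given root have mass $O(k^{-2})$.
- The diameter $\Delta$ of a $2k$-step random walk bridge satisfies $\mathbb P(\Delta\ge s)\le Ce^{-cs^2/k}$.
- A loop of diameter $\Delta$ has at most $Rn(2Rn+\Delta+1)$ translates that lie in $\mathbb H$ and meet $nB$.

Hence, for $m\ge\delta$, the expected number of $2k$-step loops of $\mathcal L_n$ that meet $B$ and have diameter at least $m$ is at most
$$Cn\,k^{-2}\,\mathbb E\big[\Delta\mathbf 1_{\{\Delta\ge mn\}}\big]\le C'n\,k^{-3/2}e^{-c'm^2n^2/k}.$$
For $m=\delta$, the sum over $k\le n^{1.9}$ is $O(ne^{-c'\delta^2n^{0.1}})$. For $m=n^{1.05}$, the sum over all $k$ is $O(1/m)=O(n^{-1.05})$. Both bounds are summable in $n$. So almost surely, for large $n$, every loop of $\mathcal L_n$ of diameter at least $\delta$ that meets $B$ has a Brownian partner.

It remains to check that this partner lies in $\mathbb H$. The same count for Brownian bridges shows that only finitely many Brownian loops of diameter at least $\delta/2$ stay in $\{\operatorname{Im}z>-1\}$ and come within distance $1$ of $B$. By translation invariance, almost surely none of them has minimal height exactly $0$. Those not contained in $\mathbb H$ therefore go a positive distance below $\mathbb R$, and for large $n$ they cannot be partners of loops of $\mathcal L_n$. This proves (B3b).

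## References

[ALS] J. Aru, T. Lupu, A. Sepúlveda, *The first passage sets of the 2D Gaussian free field: convergence and isomorphisms*, Comm. Math. Phys. 375 (2020). arXiv:1805.09204.

[BCL] T. van de Brug, F. Camia, M. Lis, *Random walk loop soups and conformal loop ensembles*, Probab. Theory Related Fields 166 (2016), 553–584. arXiv:1407.4295.

[CG] G. Cai, Y. Gao, *Uniqueness of generalized conformal restriction measures and Malliavin–Kontsevich–Suhov measures for $c\in(0,1]$*. arXiv:2502.05890.

[DPR] A. Drewitz, A. Prévost, P.-F. Rodriguez, *Cluster capacity functionals and isomorphism theorems for Gaussian free fields*, Probab. Theory Related Fields 183 (2022).

[LJ] Y. Le Jan, *Markov Paths, Loops and Fields*, Lecture Notes in Math. 2026, Springer, 2011.

[LL] G. F. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

[LT] G. F. Lawler, J. A. Trujillo Ferreras, *Random walk loop soup*, Trans. Amer. Math. Soc. 359 (2007), 767–787. arXiv:math/0409291.

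[Lu16] T. Lupu, *From loop clusters and random interlacements to the free field*, Ann. Probab. 44 (2016), 2117–2146. arXiv:1402.0298.

[Lu19] T. Lupu, *Convergence of the two-dimensional random walk loop-soup clusters to CLE*, J. Eur. Math. Soc. 21 (2019), 1201–1227. arXiv:1502.06827.

[LW] T. Lupu, W. Werner, *The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph*, Probab. Theory Related Fields 171 (2018). arXiv:1607.06424.

[P] Y. Pang, *Universality for the 2D random walk loop soup*. arXiv:2603.13161.

[Q] W. Qian, *Coupling Brownian loop soups and random walk loop soups at all polynomial scales*. arXiv:2601.02992.

[SW] S. Sheffield, W. Werner, *Conformal loop ensembles: the Markovian characterization and the loop-soup construction*, Ann. of Math. 176 (2012), 1827–1917. arXiv:1006.2374.

[WW] W. Werner, H. Wu, *From CLE(κ) to SLE(κ,ρ)'s*, Electron. J. Probab. 18 (2013).
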